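\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Dirichlet series near the imaginary axis]{A note on bounded Dirichlet series near the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH^\infty$ be the algebra of bounded Dirichlet series on the right half-plane $\C_0$. We construct a linear contraction $E_N:H^\infty(\C_0)\to\cH^\infty$ such that
$$
|E_NF(s)-N^{-s}F(s)|\leq \frac{4|s|}{\sqrt N}\,\|F\|,
$$
and we prove that the height $\sqrt N$ is optimal. This yields the exact asymptotic cost of interpolating by Dirichlet series near the imaginary axis, and an interpolation theorem for unbounded sequences. In particular, for almost every $h$, the sequence $(\log k)^{-\beta}+ikh$ is interpolating for $\cH^\infty$ when $\beta>1$, and determines the norm of every element of $\cH^\infty$ when $0<\beta\leq1$. We also show that the logarithmic bound for partial sums is sharp at all points of the imaginary axis simultaneously.
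\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$, let $\C_0$ be the half-plane $\sigma>0$, and let $H^\infty$ be the algebra of bounded holomorphic functions on $\C_0$, with the supremum norm $\|\cdot\|$. For a sequence $S=(s_k)$ of distinct points of $\C_0$, let $M(S)$ be the infimum of those $C$ for which every problem
$$
F(s_k)=w_k,\qquad \sup_k|w_k|\leq1,
$$
has a solution with $\|F\|\leq C$. The sequence is \emph{interpolating} if $M(S)<\infty$. Such sequences were described by Carleson \cite{Car}. For example, a sequence is interpolating if its real parts are bounded and its ordinates $t_k$ are \emph{separated}, meaning that $\inf_{j\neq k}|t_j-t_k|>0$.

The subalgebra $\cH^\infty$ consists of the functions in $H^\infty$ that are represented by a Dirichlet series $\sum a_nn^{-s}$ in some half-plane; see \cite{HLS,QQ}. We define $\cM(S)$ in the same way as $M(S)$, with solutions required to lie in $\cH^\infty$. Elements of $\cH^\infty$ are almost periodic on vertical lines, so they are much more rigid than general elements of $H^\infty$.

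Several results indicate that this rigidity disappears close to the imaginary axis. Seip \cite{Seip} proved that a \emph{bounded} sequence is interpolating for $\cH^\infty$ if and only if it is interpolating for $H^\infty$. Bayart, Konyagin and Queff\'elec \cite{BKQ} found a series in $\cH^\infty$ that diverges at every point of the axis. Saksman and Seip \cite{SS} showed that mean values along the axis need not be governed by the coefficients. Most recently, Chen and Fu \cite{CF} proved the lower bound in
\begin{equation}\label{eq:CF}
\Big(\frac1{2\pi}+o(1)\Big)\log N\leq\|\cS_N\|_{\cH^\infty\to\cH^\infty}\lesssim\log N,
\end{equation}
where $\cS_Nf=\sum_{n\leq N}a_nn^{-s}$. The upper bound is due to Balasubramanian, Calado and Queff\'elec \cite{BCQ}. The corresponding problem for $\cH^1$ was then settled by Andersson \cite{An}. The proof in \cite{CF} plants the discrete Hilbert transform on the integers $i\lfloor N/j\rfloor$.

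We show that, near the axis, the whole of $H^\infty$ can be planted in $\cH^\infty$ with no loss of norm, and we determine the height at which this ceases to be possible.

\begin{theorem}\label{thm-transfer}
For every real $N\geq4$ there is a linear map $E_N:H^\infty\to\cH^\infty$ such that, for all $s\in\C_0$,
\begin{equation}\label{eq:transfer}
|E_NF(s)|\leq N^{-\sigma}\|F\|,\qquad
|E_NF(s)-N^{-s}F(s)|\leq\frac{4|s|}{\sqrt N}\,N^{-\sigma}\|F\|.
\end{equation}
Conversely, there is an absolute constant $c>0$ with the following property. If $\sqrt N\leq T\leq N$, then there is $F\in H^\infty$ with $\|F\|\leq1$ such that every $f\in\cH^\infty$ satisfying $|f(it)-N^{-it}F(it)|\leq c$ almost everywhere on $[-T,T]$ has $\|f\|\geq cT/\sqrt N$.
\end{theorem}

The first application is a sharp quantitative form of Seip's theorem. Throughout, we put
$$
\ell=\log2,\qquad \Lambda=2\pi/\log 2 .
$$

\begin{theorem}\label{thm-rect}
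Fix $\alpha>0$ and $M_0\geq1$, and let
$$
R_T=\{s:\ 0<\sigma\leq\alpha/\log T,\ |t|\leq T\}.
$$
As $T\to\infty$, uniformly for $S\subset R_T$ with $M(S)\leq M_0$,
$$
\cM(S)\leq\big(e^{2\alpha}+o(1)\big)M(S).
$$
The factor $e^{2\alpha}$ is exact: if $S_T=\{\alpha/\log T+ik\Lambda:\ k\in\Z,\ |k\Lambda|\leq T\}$, then $M(S_T)\to1$ and $\cM(S_T)\to e^{2\alpha}$.
\end{theorem}

Since $E_N$ is a contraction, solutions obtained at different heights can be glued together. This leads to a result on unbounded sequences with no arithmetic hypothesis.

\begin{theorem}\label{thm-unbounded}
Let $\psi$ be positive and non-increasing on $[0,\infty)$, and suppose that
$$
\int_1^\infty\psi(t)\,\frac{dt}t<\infty.
$$
Then every sequence with separated ordinates in the region $0<\sigma\leq\psi(|t|)$ is interpolating for $\cH^\infty$.
\end{theorem}

The borderline $\psi(t)=1/\log t$ is a true transition. All the sequences in the next theorem are interpolating for $H^\infty$.

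\begin{theorem}\label{thm-progression}
For $\beta>0$ and $h>0$, let $s_k=(\log k)^{-\beta}+ikh$, $k\geq2$.
\begin{enumerate}
\item[(a)] For every $h$, this sequence is interpolating for $\cH^\infty$ if $\beta>1$, and is not interpolating if $\beta<1$.
\item[(b)] For almost every $h$ and all $\beta\leq1$, we have $\sup_k|f(s_k)|=\|f\|$ for every $f\in\cH^\infty$.
\item[(c)] If $\beta=1$ and $h=\Lambda$, the sequence is interpolating for $\cH^\infty$.
\end{enumerate}
\end{theorem}

Finally, the operator $E_N$ recovers the lower bound in \eqref{eq:CF}, and gives the optimal rate in the theorem of \cite{BKQ}.

\begin{theorem}\label{thm-divergence}
For every sequence of positive numbers $\varepsilon_N\to0$ there is $f\in\cH^\infty$, uniformly continuous on $\C_0$, such that
$$
\limsup_{N\to\infty}\frac{|\cS_Nf(it)|}{\varepsilon_N\log N}=\infty\qquad\text{for every }t\in\R.
$$
\end{theorem}

Two natural goals are not reached here. We do not determine the leading constant in \eqref{eq:CF}, and we do not characterize all interpolating sequences for $\cH^\infty$. Parts (b) and (c) of Theorem \ref{thm-progression} show that any such characterization must involve the arithmetic of the ordinates.

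\section{Proofs}

We shall use the following known facts, for which see \cite[Chapter 6]{QQ}. The space $\cH^\infty$ is a Banach algebra. If $f=\sum a_nn^{-s}\in\cH^\infty$, then $|a_n|\leq\|f\|$, and by Bohr's theorem the series converges uniformly on each half-plane $\sigma\geq\varepsilon>0$. Hence, for any finite measure $\nu$ on $\R$,
\begin{equation}\label{eq:conv}
\int f(s+i\tau)\,d\nu(\tau)=\sum_n a_n\Big(\int n^{-i\tau}\,d\nu(\tau)\Big)n^{-s},\qquad s\in\C_0.
\end{equation}
By Bayart's theorem \cite{Ba}, a bounded sequence in $\cH^\infty$ has a subsequence converging on $\C_0$ to an element of $\cH^\infty$.

We also use the usual iteration principle. Suppose that all data with $\sup|w_k|\leq1$ can be matched on $S$, up to an error $\theta<1$, by a function of norm at most $C$. Then the interpolation constant of $S$ is at most $C/(1-\theta)$.

\begin{lemma}\label{lem-split}
Let $f=\sum a_nn^{-s}\in\cH^\infty$, $a>0$ and $X\geq1$, and set
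$$
P(s)=\sum_{n\leq X}a_n\big(n^{-a}-X^{-2a}n^{a}\big)n^{-s}.
$$
Then $|f(a+s)-P(s)|\leq X^{-a}\|f\|$ for $\sigma\geq0$. In particular, $\|P\|\leq2\|f\|$.
\end{lemma}

\begin{proof}
The $n$-th coefficient of $f(a+s)-P(s)$ is $a_nX^{-a}e^{-a|\log(n/X)|}$. Apply \eqref{eq:conv} with $d\nu=X^{-a+i\tau}\,\frac{a}{\pi(a^2+\tau^2)}\,d\tau$.
\end{proof}

\begin{lemma}\label{lem-finite}
Let $S$ be a sequence of distinct points with $\sigma_k\to0$. If $S$ becomes interpolating for $\cH^\infty$ after finitely many points are removed, then $S$ is interpolating for $\cH^\infty$.
\end{lemma}

\begin{proof}
Enlarge the removed set to a finite set $S'=\{s_k:\sigma_k\geq\sigma_*\}$. The real parts on $S\setminus S'$ have supremum less than $\sigma_*$. Therefore $g(s)=\prod_{s'\in S'}(2^{-s}-2^{-s'})$ vanishes on $S'$ and is bounded away from zero on $S\setminus S'$. Distinct characters $n\mapsto n^{-s'}$ are linearly independent, so some Dirichlet polynomial $P$ takes the required values on $S'$. Now use $P+gf$, where $f$ takes the values $(w_k-P(s_k))/g(s_k)$ on $S\setminus S'$.
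\end{proof}

\subsection{The hyperbolic transfer operator}
Like the construction in \cite{CF}, ours rounds the two factors of a product separately. Put $H=\sqrt N/2\geq1$. For $0\leq x<\ell$, define
$$
m(x)=\lceil He^{x}\rceil,\qquad n(x)=\lceil 2He^{-x}\rceil,
$$
together with the rounding errors
$$
\epsilon(x)=\log\frac{m(x)}{He^x},\qquad \eta(x)=\log\frac{n(x)}{2He^{-x}}.
$$
Both errors lie in $[0,1/H]$, and we extend them with period $\ell$. For $k\in\Z$, let
$$
A_k(s)=\frac1\ell\int_0^\ell e^{-s\epsilon(x)}e^{ik\Lambda x}\,dx,\qquad
B_k(s)=\frac1\ell\int_0^\ell e^{-s\eta(y)}e^{-ik\Lambda y}\,dy.
$$
The operator is
\begin{equation}\label{eq:def}
E_NF(s)=N^{-s}\sum_{k\in\Z}F(s+ik\Lambda)A_k(s)B_k(s).
\end{equation}

\begin{proof}[Proof of \eqref{eq:transfer}]
For $s\in\C_0$ we have $|e^{-s\epsilon}|\leq1$ and $|e^{-s\epsilon}-1|\leq|s|/H$. Let $e_0$ be the unit vector of $\ell^2(\Z)$ supported at $0$. Parseval's identity gives
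$$
\|A(s)\|_2\leq1,\qquad \|A(s)-e_0\|_2\leq|s|/H,
$$
and the same estimates hold for $B(s)$. By the Cauchy--Schwarz inequality,
$$
\sum_k|A_kB_k|\leq1,\qquad
\sum_k|A_kB_k-e_0(k)|\leq\frac{2|s|}H=\frac{4|s|}{\sqrt N}.
$$
These are the two inequalities in \eqref{eq:transfer}.

We must still check that $E_NF$ is a Dirichlet series. Let $I_m$ and $J_n$ be the subintervals of $[0,\ell)$ on which $m(x)=m$ and $n(y)=n$, respectively. We have $N=2\cdot H\cdot2H$ and
$$
H^{-s}e^{-s\epsilon(x)}=m(x)^{-s}e^{sx},\qquad (2H)^{-s}e^{-s\eta(y)}=n(y)^{-s}e^{-sy}.
$$
Since $2^{-ik\Lambda}=1$, it follows that
$$
E_NF(s)=\sum_{m,n}(mn)^{-s}\sum_{k\in\Z}G_{m,n}(s+ik\Lambda),
$$
where the outer sum is finite and
$$
G_{m,n}(w)=\frac{F(w)}{\ell^2}\int_{I_m}e^{-w(\ell-x)}\,dx\int_{J_n}e^{-wy}\,dy.
$$
On $\C_0$ we have $|G_{m,n}(w)|\lesssim\|F\|\min(1,|w|^{-2})$. Thus the inner sum is bounded, holomorphic and periodic with period $i\Lambda$. It is therefore a convergent power series in $2^{-s}$, and $E_NF\in\cH^\infty$.
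\end{proof}

For $F(s)=e^{-\xi s}$ with $\xi\geq0$, Parseval's identity turns \eqref{eq:def} into
\begin{equation}\label{eq:exponential}
E_NF(s)=\frac1\ell\int_0^\ell\exp\Big(-s\big(\log N+\xi+\epsilon(x)+\eta(x-\xi)\big)\Big)\,dx.
\end{equation}
The integrand is a step function of $x$. By uniqueness of the frequencies, \eqref{eq:exponential} is a convex combination of monomials $n^{-s}$, with $n$ an integer and
\begin{equation}\label{eq:displacement}
0\leq\log n-\log N-\xi\leq4/\sqrt N.
\end{equation}

\subsection{The obstruction above height $\sqrt N$}
The converse statements rest on the identity $e^{2\pi in}=1$, used much as in van der Corput's method for exponential sums. It converts a test function of large mass into one of bounded mass.

Fix a nonzero real function $\varphi\in C^\infty(\R)$ supported in $[-1,1]$. For parameters satisfying $\sqrt Q\leq V\leq Q/4$, define
$$
\Theta(u)=\varphi(Qu/V)\,e^{-iQ(1+u)},\qquad \Phi(u)=\Theta(u)\exp(iQe^u).
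$$
Both functions vanish outside $[-1/4,1/4]$, and $\int|\Phi|^2\asymp V/Q$. We write
$$
\check G(t)=\frac1{2\pi}\int G(u)e^{itu}\,du.
$$

\begin{lemma}\label{lem-chirp}
With constants depending only on $\varphi$, we have $\sup|\check\Phi|\lesssim Q^{-1/2}$ and
$$
\int_{|t|>4V}|\check\Phi(t)|\,dt+\sum_{|k\Lambda|>4V}|\check\Phi(k\Lambda)|
+\int_\R|\check\Theta(t)|\,dt+\sum_{k\in\Z}|\check\Theta(k\Lambda)|\lesssim1.
$$
\end{lemma}

\begin{proof}
The phase $Q(e^u-1-u)+tu$ has second derivative $\asymp Q$ on the support. Van der Corput's lemma \cite[Chapter VIII]{St} gives the first bound.

Put $\gamma=V/Q$ and substitute $u=\gamma v$. If $|t|\geq4V$, then for $|v|\leq1$ the $v$-derivative of the phase has modulus at least $\gamma|t|/2$. The next two derivatives are $O(\gamma V)$, hence $O(\gamma|t|)$. Two integrations by parts give
$$
|\check\Phi(t)|\lesssim\gamma(\gamma|t|)^{-2}=\frac{Q}{Vt^2}.
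$$
So both tails of $\check\Phi$ are $O(Q/V^2)=O(1)$. Finally, $|\check\Theta(t)|=\gamma|\check\varphi(\gamma(t-Q))|$, where $\gamma\leq1$ and $\check\varphi$ decays rapidly.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm-transfer}]
Let $C_1$ be a large absolute constant. If $T\leq C_1\sqrt N$, take $F=1$ and choose $c$ small. Otherwise put $x=eN$, $Q=2\pi x$ and $V=T/4$.

If $u=\log(n/x)$ with $n$ a positive integer, then $Qe^u=2\pi n$, so $\Phi(u)=\Theta(u)$. Apply \eqref{eq:conv} at $s=\sigma$ and let $\sigma\to0$. For every $f\in\cH^\infty$ we obtain
$$
\int f(it)x^{it}\check\Phi(t)\,dt=\int f(it)x^{it}\check\Theta(t)\,dt.
$$
By Lemma \ref{lem-chirp},
\begin{equation}\label{eq:cont}
\Big|\int_{-T}^Tf(it)x^{it}\check\Phi(t)\,dt\Big|\lesssim\|f\|.
\end{equation}

Now set
$$
F(s)=\frac{c_0\sqrt Q}{2\pi}\int\overline{\Phi(u)}\,e^{-(1+u)s}\,du.
$$
Then $F\in H^\infty$ and $N^{-it}F(it)=c_0\sqrt Q\,x^{-it}\overline{\check\Phi(t)}$. Thus $\|F\|\leq1$ for a suitable absolute constant $c_0>0$. Plancherel's theorem and Lemma \ref{lem-chirp} show that, for $C_1$ large,
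$$
\int_{-T}^TN^{-it}F(it)x^{it}\check\Phi(t)\,dt
=c_0\sqrt Q\int_{-T}^T|\check\Phi|^2\gtrsim\frac T{\sqrt N}.
$$
Replacing $N^{-it}F(it)$ by $f(it)$ changes the integral by at most
$$
c\int_{-T}^T|\check\Phi|\lesssim\frac{cT}{\sqrt N}.
$$
For small $c$, the conclusion follows from \eqref{eq:cont}.
\end{proof}

\subsection{Interpolation in a rectangle}
We need an elementary fact about $H^\infty$.

\begin{lemma}\label{lem-band}
Let finitely many real numbers $t_k$ have mutual distances at least $\delta$, let $|w_k|\leq1$, and let $\Omega>0$. There is $F\in H^\infty$ with $\|F\|\leq1$ such that
$$
|F(\sigma+it_k)-w_k|\leq2\Omega\sigma+\frac6{\Omega\delta}\qquad(\sigma\geq0).
$$
\end{lemma}

\begin{proof}
Let $\phi(t)=w_ke^{i\Omega t_k}$ for $|t-t_k|<\delta/2$, and let $\phi=0$ elsewhere. Convolve with the Fej\'er kernel $K(t)=(1-\cos\Omega t)/(\pi\Omega t^2)$. Then $e^{-i\Omega t}(K*\phi)(t)=F(it)$, where $F$ is the Laplace transform of a bounded function supported in $[0,2\Omega]$. We have $\|F\|\leq1$, and $\|F'\|\leq2\Omega$ by Bernstein's inequality. Moreover,
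$$
|F(it_k)-w_k|\leq2\int_{|t|\geq\delta/2}K\leq\frac6{\Omega\delta}.\qedhere
$$
\end{proof}

Taking $\Omega=(\max\sigma_k)^{-1/2}$ and iterating, we see that $M(S)\to1$ as $\max\sigma_k\to0$, uniformly over finite sets with $\delta$-separated ordinates. In particular, $M(S_T)\to1$.

\begin{proof}[Proof of Theorem \ref{thm-rect}]
Suppose first that $S$ satisfies $\sigma_k\leq a$ and $|s_k|\leq R$. Given $|w_k|\leq1$, choose $F\in H^\infty$ with $F(s_k)=N^{s_k}w_k$ and $\|F\|\leq N^aM(S)$. By \eqref{eq:transfer}, the function $E_NF$ matches the data up to the error
$$
\theta=4RN^{a-1/2}M(S).
$$
If $\theta<1$, iteration gives
\begin{equation}\label{eq:quant}
\cM(S)\leq\frac{N^aM(S)}{1-\theta}.
\end{equation}
Take $a=\alpha/\log T$, $R=2T$ and $N=(T\log T)^2$. Then $N^a\to e^{2\alpha}$ and $\theta\to0$, which proves the upper bound.

For the lower bound, fix $0<\varepsilon<1$ and choose an integer $J$ with $2^J\leq T^{2-\varepsilon}<2^{J+1}$. Put $Q=2\pi2^J$ and $V=T/4$; these are admissible for large $T$. For $G=\Phi$ and $G=\Theta$, Poisson summation gives
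$$
\Lambda\sum_k\check G(k\Lambda)e^{-ik\Lambda\xi}=\sum_jG(\xi-j\ell).
$$
Let $\xi=\log n$, where $n\leq2^J$ is a positive integer. Since $1/4<\ell/2$, only $j\leq J$ can contribute on the right. For such $j$ we have
$$
Qe^{\xi-j\ell}=2\pi n2^{J-j}\in2\pi\Z,
$$
so the two choices of $G$ give the same sum. Consequently, every Dirichlet polynomial $P$ of length at most $2^J$ satisfies
$$
\sum_k\check\Phi(k\Lambda)P(ik\Lambda)=\sum_k\check\Theta(k\Lambda)P(ik\Lambda).
$$
Write $c_k=\check\Phi(k\Lambda)$. By Lemma \ref{lem-chirp},
\begin{equation}\label{eq:discrete}
\Big|\sum_{|k\Lambda|\leq T}c_kP(ik\Lambda)\Big|\lesssim\|P\|.
\end{equation}

On the other hand, Parseval's identity gives $\sum|c_k|^2\asymp V/Q$. Since $|c_k|\lesssim Q^{-1/2}$ and the tail of $\sum|c_k|$ is bounded,
$$
D:=\sum_{|k\Lambda|\leq T}|c_k|\gtrsim\frac T{\sqrt Q}\gtrsim T^{\varepsilon/2}.
$$
Choose unimodular $w_k$ with $c_kw_k=|c_k|$, and suppose that $f\in\cH^\infty$ takes these values on $S_T$. Lemma \ref{lem-split} with $X=2^J$, combined with \eqref{eq:discrete}, gives
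$$
D\leq\big(2^{-Ja}D+C\big)\|f\|.
$$
Hence $\liminf\cM(S_T)\geq e^{(2-\varepsilon)\alpha}$. It remains to let $\varepsilon\to0$.
\end{proof}

Seip's theorem is contained in this argument. A bounded interpolating sequence for $H^\infty$ has only finitely many points with $\sigma_k>a$, for each $a>0$. So it suffices to apply \eqref{eq:quant} with $a=1/4$ and $N$ large, and then Lemma \ref{lem-finite}.

\subsection{Gluing solutions at different heights}
We first transfer Lemma \ref{lem-band} to Dirichlet series.

\begin{lemma}\label{lem-local}
Let $T\geq2$, and let the points $s_k$ have $\delta$-separated ordinates, with $|t_k|\leq T$ and $0<\sigma_k\leq1$. For any $|w_k|\leq1$ there is $f\in\cH^\infty$ such that
$$
|f(s)|\leq T^{-4\sigma},\qquad |f(s_k)-w_k|\leq6\sigma_k\log T+\frac{C_\delta}{\log T},
$$
where $C_\delta=8+6/\delta$.
\end{lemma}

\begin{proof}
Put $N=T^4$. Apply Lemma \ref{lem-band} with $\Omega=\log T$ to the values $N^{it_k}w_k$, and set $f=E_NF$. The error at $s_k$ in \eqref{eq:transfer} is at most $8/T$, and $1-N^{-\sigma_k}\leq4\sigma_k\log T$.
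\end{proof}

The next proof uses peak functions in the manner familiar from the theory of uniform algebras.

\begin{proof}[Proof of Theorem \ref{thm-unbounded}]
Let $\delta$ be the separation of the ordinates. Put
$$
T_j=\exp(2^j),\qquad S_j=\{s_k:\ T_{j-1}<|t_k|\leq T_j\},
$$
and
$$
\alpha_j=6\cdot2^j\psi(T_{j-1})+C_\delta2^{-j}.
$$
The integral condition gives $\sum\alpha_j<\infty$. Choose $j_0$ with $\sum_{j\geq j_0}\alpha_j\leq10^{-4}$. By Lemma \ref{lem-finite}, we may assume that $S=\bigcup_{j\geq j_0}S_j$. Let $w$ be a function on $S$ with $|w|\leq1$.

Apply Lemma \ref{lem-local} twice, with $T=T_j$, to the points of $S_{j_0}\cup\dots\cup S_j$. The first application uses the data $w$. The second uses the data $1$ on $S_j$ and $0$ on the earlier blocks. We obtain $f_j$ and $g_j$ in the unit ball of $\cH^\infty$ with
$$
|f_j-w|\leq\alpha_j,\qquad |1-g_j|\leq\alpha_j\qquad\text{on }S_j.
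$$
At a point $s$ of an earlier block, with $y=\sigma\log T_j$, we have
$$
|g_j(s)|\leq\min\big(e^{-4y},\,6y+\tfrac14\big)\leq\tfrac34.
$$

Define
$$
q_j=\frac{100\alpha_j}{100\alpha_j+1-g_j}\in\cH^\infty.
$$
Since $\re(1/q_j)\geq1$, we have
\begin{equation}\label{eq:glue}
|q_j|^2+|1-q_j|^2\leq1\qquad\text{on }\C_0.
\end{equation}
Moreover, $|1-q_j|\leq0.01$ on $S_j$, while $|q_j|\leq400\alpha_j$ on the earlier blocks. Starting from $u_{j_0-1}=0$, set
$$
u_j=(1-q_j)^2u_{j-1}+q_j^2f_j.
$$
By \eqref{eq:glue} and induction, $\|u_j\|\leq1$. On $S_j$,
$$
|u_j-w|\leq|1-q_j|^2+|1-q_j^2|+\alpha_j\leq0.03.
$$
On the earlier blocks,
$$
|u_j-u_{j-1}|\leq3|q_j|\leq1200\alpha_j.
$$
A subsequential limit $u\in\cH^\infty$ therefore satisfies $\|u\|\leq1$ and $|u-w|\leq0.15$ on $S$. The iteration principle finishes the proof.
\end{proof}

\subsection{The vertical progressions}
We now prove Theorem \ref{thm-progression}.

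\begin{proof}[Proof of (a)]
The case $\beta>1$ follows from Theorem \ref{thm-unbounded}.

For the other case, consider any $X+1$ distinct points $s_k$ with $\sigma_k\geq a>0$, where $X$ is a positive integer. By linear algebra, there are $c_k$ with $\sum|c_k|=1$ such that $\sum c_kP(s_k-a)=0$ for every Dirichlet polynomial $P$ of length at most $X$. Lemma \ref{lem-split} gives
$$
\Big|\sum c_kf(s_k)\Big|\leq X^{-a}\|f\|.
$$
Thus the interpolation constant of these points is at least $X^a$. For the points $s_2,\dots,s_{X+2}$ of our sequence we may take $a=(\log(X+2))^{-\beta}$, and then $X^a\to\infty$ if $\beta<1$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $m\neq n$ be positive integers, so that $|\log(n/m)|\gtrsim1/(mn)$. In a fixed bounded interval, the set of $h$ for which $h\log(n/m)/2\pi$ is within $(mn)^{-3}$ of an integer has measure $O((mn)^{-2})$. By the Borel--Cantelli lemma, for almost every $h$ there is $C_h$ such that
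\begin{equation}\label{eq:dio}
\Big|\frac1T\sum_{T<k\leq2T}(n/m)^{ikh}\Big|\leq\frac{C_h(mn)^3}T
\end{equation}
for all $m\neq n$ and all positive integers $T$. Fix such an $h$.

Let $\|f\|=1$ and $0<\varepsilon<1$. Choose a point $\sigma_0+it_0$ at which $|f|>1-\varepsilon$. The Bochner--Fej\'er means of the almost periodic function $f(\sigma_0+it)$ converge uniformly. Take a suitable Bochner--Fej\'er kernel centred at $t_0$ and convolve it with the Poisson kernel for $\sigma_0$. This gives a finite sum
$$
W(t)=\sum_{r\in\mathbb Q,\ r>0}\omega_rr^{it}\geq0,\qquad \omega_1=1,
$$
with $|\sum_na_n\omega_n|>1-\varepsilon$. After multiplying $f$ by a unimodular constant, we may assume that this last sum is positive.

Put $u=1-\re f\geq0$, fix $K\geq1$, and let $T\to\infty$. Apply Lemma \ref{lem-split} with
$$
X=T^{1/5},\qquad a=K(\log T)^{-\beta}.
$$
Then $a\to0$, and $X^{-a}\leq e^{-K/5}$ because $\beta\leq1$. The coefficients of $P$ are bounded by $1$. By \eqref{eq:dio}, the average of $W(kh)$ over $T<k\leq2T$ tends to $1$, and
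$$
\frac1T\sum_{T<k\leq2T}P(ikh)W(kh)=(1-X^{-2a})\sum_na_n\omega_n+O(X^4/T)+o(1).
$$
It follows that
$$
\frac1T\sum_{T<k\leq2T}u(a+ikh)W(kh)\leq\varepsilon+2e^{-K/5}+o(1).
$$
For these $k$, Harnack's inequality gives
$$
u(s_k)\leq\frac a{\sigma_k}\,u(a+ikh)\leq2Ku(a+ikh).
$$
Hence
$$
\sup_k|f(s_k)|\geq1-2K\big(\varepsilon+2e^{-K/5}\big).
$$
Let first $\varepsilon\to0$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of (c)]
In this case $2^{-s_k}$ is real, and the prime $2$ can be used to separate different heights. The function $L(s)=-\log(1-2^{-s})$ maps $\C_0$ into the strip $|\operatorname{Im}L|<\pi/2$. Its values $L(s_k)=\log\log k+O(1)$ are real.

For $j\in\Z$, consider the finite set
$$
S^{(j)}=\{s_k:\ j-1\leq L(s_k)\leq j+2\}.
$$
It is empty for all sufficiently negative $j$. For large $j$, it lies in a rectangle $R_T$ with an absolute value of $\alpha$ and with $T\to\infty$. Also $M(S^{(j)})\to1$, by the remark after Lemma \ref{lem-band}. Theorem \ref{thm-rect} therefore gives $\sup_j\cM(S^{(j)})<C_0$ for some $C_0$.

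Given $|w_k|\leq1$, choose $f_j\in\cH^\infty$ with $\|f_j\|\leq C_0$ that takes these values on $S^{(j)}$. For $\lambda>0$, put
$$
p_j(s)=\sqrt{\frac\lambda\pi}\int_j^{j+1}e^{-\lambda(L(s)-x)^2}\,dx.
$$
These are bounded holomorphic functions of $2^{-s}$, and $\sum_j|p_j|\leq e^{\lambda\pi^2/4}$. Hence $f=\sum_jp_jf_j$ belongs to $\cH^\infty$, with $\|f\|\leq C_0e^{\lambda\pi^2/4}$.

The numbers $p_j(s_k)$ are non-negative and add up to $1$. Those with $s_k\notin S^{(j)}$ add up to at most $e^{-\lambda}$. Thus
$$
|f(s_k)-w_k|\leq(C_0+1)e^{-\lambda},
$$
which is at most $1/2$ for large $\lambda$. The iteration principle applies.
\end{proof}

\subsection{The partial sums}
Let $n$ be a large integer. Put $N=n/e$, $\theta=5/\sqrt N$ and $d=\lfloor1/\theta\rfloor$, and consider
$$
F(s)=\frac{e^{-s}}\pi\sum_{0<|j|\leq d}\Big(1-\frac{|j|}{d+1}\Big)\frac{e^{j\theta s}}j.
$$
The frequencies $1-j\theta$ are non-negative, so $F\in H^\infty$. On the axis, $|F(it)|$ is $2/\pi$ times the modulus of a Fej\'er mean of $\sum_{j\geq1}j^{-1}\sin(j\theta t)$. The latter function is bounded by $\pi/2$, so $\|F\|\leq1$.

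Set $P_n=E_NF$. By \eqref{eq:exponential} and \eqref{eq:displacement}, this is a Dirichlet polynomial supported in $[n/e,e^2n]$, and $\|P_n\|\leq1$. The $j$-th exponential in $F$ is replaced by an average of monomials $m^{-s}$ with
$$
-j\theta\leq\log(m/n)\leq-j\theta+\tfrac45\theta.
$$
So $\cS_n$ retains exactly the terms with $j\geq1$. Therefore, uniformly in $t\in\R$,
\begin{equation}\label{eq:pointwise}
\begin{split}
n^{it}\cS_nP_n(it)&=\frac1\pi\sum_{j=1}^d\Big(1-\frac j{d+1}\Big)\frac{1+O(|t|j\theta)}j\\
&=\frac1{2\pi}\log n+O(1+|t|).
\end{split}
\end{equation}
The case $t=0$ is the lower bound of Chen and Fu in \eqref{eq:CF}.

\begin{proof}[Proof of Theorem \ref{thm-divergence}]
Choose large integers $n_j$ with
$$
n_{j+1}>e^3n_j,\qquad \log n_j\geq4^j,\qquad \varepsilon_{n_j}\leq4^{-j}.
$$
Let $f=\sum_{j\geq1}2^{-j}P_{n_j}$. This is a uniform limit of Dirichlet polynomials, so it belongs to $\cH^\infty$ and is uniformly continuous on $\C_0$. The blocks have disjoint supports in increasing order, whence
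$$
\cS_{n_j}f=\sum_{l<j}2^{-l}P_{n_l}+2^{-j}\cS_{n_j}P_{n_j}.
$$
The first sum is bounded by $1$. For each fixed $t$ and all large $j$, formula \eqref{eq:pointwise} gives
$$
|\cS_{n_j}f(it)|\geq\frac{2^{-j}}7\log n_j\geq\frac{2^j}7\,\varepsilon_{n_j}\log n_j.\qedhere
$$
\end{proof}

\vspace{0.2cm}

\noindent\textbf{AI Disclosure.}
The proofs and the text of this note were produced by an AI system. The idea of rounding two factors along a hyperbola comes from Chen and Fu \cite{CF}, and the closest earlier interpolation theorem is that of Seip \cite{Seip}.

\end{document}
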